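\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title{Automorphism Groups of Smooth Cubic Fourfolds in Characteristic Two}
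\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the finite groups acting faithfully on smooth cubic fourfolds over an algebraically closed field of characteristic $2$. They are exactly the subgroups of $\PGU_6(2)$, so each of them acts on the Fermat cubic. The groups acting symplectically are exactly the subgroups of $\PSU_6(2)$, the stabilizer of a triangle in the Leech lattice. The non-symplectic index is $1$ or $3$. The proof uses no computer calculation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\emph{Notation}:
\begin{enumerate}
\item The field $k$ is algebraically closed of characteristic $2$, and $\mu_3=\{1,\omega,\omega^2\}\subset k^\times$.
\item We write $G_1:G_2$ for a semidirect product, $n$ for a cyclic group of order $n$, and $O_2(G)$ for the largest normal $2$-subgroup of $G$.
\item The group $\GU_n(2)\subset\GL_n(\FF_4)$ is the unitary group.
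\item For a representation $M$ over $k$, we write $M^{ss}$ for its semisimplification and $M^\dagger$ for the dual of its Frobenius twist. An eigenvalue $\lambda$ on $M$ becomes $\lambda^{-2}$ on $M^\dagger$.
\item An additive map $\phi$ is \emph{semilinear} if $\phi(cv)=c^2\phi(v)$. Angle brackets around vectors or forms denote the $k$-span.
\end{enumerate}

\section{Introduction}

The symmetries of smooth complex cubic fourfolds are now well understood. Laza and Zheng \cite{LZ} found the $34$ symplectic automorphism groups. Yang, Yu and Zhu \cite{YYZ} proved that the groups acting faithfully are the subgroups of $15$ maximal groups. Fu, Wang and Zheng studied the non-symplectic index \cite{FWZ1} and then listed all $156$ families with a prescribed full automorphism group \cite{FZ,FWZ2}.

In characteristic $2$ the problem changes in nature. Representations of a fixed group can vary in continuous families, and the groups can be far larger than the complex ones. Dolgachev and Duncan \cite{DD} classified the automorphism groups of cubic surfaces in every characteristic. Auel, Kulkarni, Petok and Weinbaum \cite{AKPW} computed the groups of $\FF_2$-automorphisms of all cubic fourfolds over $\FF_2$, and noted the lack of literature on such groups in positive characteristic beyond surfaces.

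Our main result is the analogue of the Yang--Yu--Zhu theorem in characteristic $2$. There is only one maximal group.

\begin{thm}\label{thm:main}
A finite group acts faithfully on some smooth cubic fourfold over $k$ if and only if it is isomorphic to a subgroup of $\PGU_6(2)$.
\end{thm}

The group $\PGU_6(2)$ has order $2^{15}\cdot3^7\cdot5\cdot7\cdot11$. It is classically known to be the automorphism group of the Fermat cubic, so the content of the theorem is the ``only if'' part.

Let $\Aut^s(X)$ be the group of automorphisms acting trivially on the line $H^1(X,\Omega^3_X)$. We call them symplectic.

\begin{thm}\label{thm:symp}
A finite group acts faithfully and symplectically on some smooth cubic fourfold over $k$ if and only if it is isomorphic to a subgroup of $\PSU_6(2)$. For every smooth cubic fourfold $X$ over $k$, the index $[\Aut(X):\Aut^s(X)]$ is $1$ or $3$.
\end{thm}

The group $\PSU_6(2)$ is Conway's group $\cdot222$, the pointwise stabilizer of an equilateral triangle of minimal vectors in the Leech lattice \cite[Chapter 10]{CS}. Theorem~\ref{thm:symp} is thus a counterpart of the theorems of Mukai \cite{Muk} and Dolgachev--Keum \cite{DK} on K3 surfaces and $M_{23}$. Here no further condition on the subgroup is needed.

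In general $\Aut(X)$ is not conjugate to a subgroup of $\PGU_6(2)$ inside $\mathrm{PGL}_6(k)$; see Remark~\ref{rmk:example}. To construct an abstract embedding, we use the fact that the full polarization of a cubic form in characteristic $2$ is alternating. There are five types of alternating trilinear forms in six variables, and each nonzero type gives invariant subspaces or an invariant decomposition. We then embed the group in one of three ways:
\begin{itemize}
\item we replace the given representation by a unitary one with the same composition factors (Lemma~\ref{lem:eigen} and Proposition~\ref{prop:plane});
\item we deform the cubic to the Fermat cubic, letting the representation vary while the group stays the same (Lemma~\ref{lem:deform});
\item we bound the Sylow $2$-subgroup and embed it directly, usually in an extraspecial group (Lemma~\ref{lem:extra}).
\end{itemize}
We do not determine which subgroups occur as full automorphism groups, and we do not treat odd characteristic.

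Section~\ref{sect:prel} collects the facts we need on cubic forms and unitary groups. Section~\ref{sect:crit} proves the general embedding criteria. Sections~\ref{sect:split}, \ref{sect:tangent} and \ref{sect:factor} go through the types of trilinear forms, and Section~\ref{sect:proof} assembles the proofs of the two theorems.

\section{Preliminary}\label{sect:prel}

\subsection{Polar Forms and the Trivector}

Let $F$ be a cubic form on a vector space $V$ over $k$. Put $b(u,v)=\sum_i v_i\,\partial_iF(u)$. This is quadratic in $u$ and linear in $v$, and $b(v,v)=F(v)$. We have
\begin{align*}
F(u+v)&=F(u)+F(v)+b(u,v)+b(v,u),\\
b(u+u',v)&=b(u,v)+b(u',v)+\theta(u,u',v),
\end{align*}
where $\theta\in\bigwedge^3V^*$ is the image of $F$ under $l_1l_2l_3\mapsto l_1\wedge l_2\wedge l_3$. We call $\theta$ the \emph{trivector} of $F$. For $e\in V$ put
\[
m_e=b(e,\cdot)\in V^*,\qquad Q_e=b(\cdot,e)\in\Sym^2V^*.
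\]
The bilinear form of $Q_e$ is $\theta(e,\cdot,\cdot)$. The group $\Aut(F)\subset\GL(V)$ preserves $b$ and $\theta$.

The form $F$ is smooth if and only if $m_e\neq0$ for all $e\ne0$. In that case its partial derivatives are a regular sequence of quadrics, so they have no linear syzygy:
\begin{equation}\label{eq:syzygy}
\text{if $M\in\mathrm{End}(V)$ and $b(v,Mv)=0$ for all $v$, then $M=0$.}
\end{equation}
In particular $Q_e\ne0$ for $e\neq0$.

\begin{thm}[\cite{MM}, {\cite[\S 11.8]{KS}}, \cite{Ben}]\label{thm:finite}
Let $\dim V\geq5$. The automorphism group of a smooth cubic $\{F=0\}$ is $\Aut(F)/\mu_3$. The groups $\Aut(F)$ form a finite group scheme over the variety of smooth cubic forms.
\end{thm}

\begin{thm}[\cite{Rev,CH}]\label{thm:trivector}
If $\dim V=6$, every nonzero element of $\bigwedge^3V^*$ has one of the following forms in a suitable basis:
\begin{enumerate}
\item $x_1\wedge x_2\wedge x_3$;
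\item $x_1\wedge(x_2\wedge x_3+x_4\wedge x_5)$;
\item $a_0\wedge w_1\wedge w_2+a_1\wedge w_2\wedge w_0+a_2\wedge w_0\wedge w_1$;
\item $x_1\wedge x_2\wedge x_3+x_4\wedge x_5\wedge x_6$.
\end{enumerate}
\end{thm}

In type (2) the linear factor is unique up to a scalar. The vectors $v$ for which $\theta(v,\cdot,\cdot)$ has rank at most $2$ form the subspace $\{w=0\}$ in type (3), and the union of the two evident $3$-dimensional subspaces in type (4). These data are therefore preserved by the stabilizer of $\theta$.

\subsection{Hermitian Forms and Unitary Groups}

We call $F$ \emph{Hermitian} if $\theta=0$. Then $F=\sum c_{ij}x_i^2x_j$, and $b$ is semilinear in its first variable. It has a \emph{left kernel} $\{e\mid m_e=0\}$ and a \emph{right kernel} $\{e\mid Q_e=0\}$. Their intersection is the \emph{radical}. We use the following normal forms.

\begin{thm}[see \cite{Cheng}]\label{thm:normal}
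A Hermitian form is a sum, in disjoint sets of variables, of forms $x^3$ and of forms $N_j=x_1^2x_2+x_2^2x_3+\dots+x_{j-1}^2x_j$ in $j\geq1$ variables.
\end{thm}

Here $N_1$ is the zero form in one variable. The right kernel of $N_j$ is $\langle e_1\rangle$ and its left kernel is $\langle e_j\rangle$. A nondegenerate Hermitian form in $n$ variables is equivalent to the Fermat form, and its automorphism group is $\GU_n(2)$. The vectors $u$ with $Q_u=m_u^2$ form the underlying $\FF_4$-structure. We call these vectors, and the subspaces they span, \emph{rational}.

A representation $M$ of a finite group is \emph{unitary} if $M\cong M^\dagger$. Equivalently, it preserves a nondegenerate Hermitian form. Permutation modules and characters with values in $\mu_3$ are unitary. Sums, tensor products and induced modules of unitary modules are unitary. By Lang's theorem \cite{Lang}, a module with $M\cong M^{\dagger\dagger}$ has an invariant $\FF_4$-form.

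We will use the standard inclusions
\[
S_8\subset\mathrm{Sp}_6(2)\subset\PSU_6(2),\qquad 3\times\SU_4(2)\subset\PSU_6(2),
\]
\[
\SU_5(2)\subset\PSU_6(2),\qquad 3\times\SU_5(2)\subset\PGU_6(2).
\]
Note that $S_8$ contains every group of order at most $8$, and every group $P:3$ with $|P|$ dividing $4$.

\begin{lem}\label{lem:extra}
Let $r\in\{2,3,4\}$. Let $P$ be a $2$-group with a central subgroup $U$ of order at most $2$, such that $T=P/U$ is elementary abelian of order at most $2^r$.
\begin{enumerate}
\item The group $P$ embeds in $\SU_{r+2}(2)$.
\item Suppose that $r$ is even, and that $\gamma$ is an automorphism of $(P,U)$ of order $3$ fixing no nonzero element of $T$. Then $P:\langle\gamma\rangle$ embeds in $\SU_{r+2}(2)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $|U|=2$. The extension $P$ is determined by the quadratic form $T\to U$ given by squaring. In $\SU_{r+2}(2)$, the unipotent radical of the stabilizer of an isotropic point is the extension determined by the form $\sum x_i^3$ on $\FF_4^r$. So it suffices to embed $T$ isometrically in $\FF_4^r$.

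For even $r$ the latter space is hyperbolic over $\FF_2$, and it contains every quadratic space of dimension at most $r$. For $r=3$ it is the sum of two hyperbolic planes and an anisotropic plane. It contains the four nonzero ternary forms $x^2$, $xy$, $x^2+xy+y^2$ and $xy+z^2$. The zero ternary form gives the elementary abelian group of order $16$, which lies in $\SU_4(2)$. This proves (1).

In (2), $\gamma$ makes $T$ a Hermitian $\FF_4$-space of dimension at most $r/2$. It therefore embeds in $\FF_4^r$, with $\gamma$ acting as $\omega$. After conjugating every second coordinate, $\gamma$ acts as $\mathrm{diag}(\omega,\omega^2,\dots,\omega,\omega^2)\in\SU_r(2)$. The number of lifts of this embedding to $P$ is a power of $2$, so one of them is $\gamma$-equivariant.
\end{proof}

\subsection{Eigenvalues and Transvections}

From now on $\dim V=6$ and $F$ is smooth, unless stated otherwise. Let $\Gamma$ be either $\Aut(F)$ or $\Aut(F)\cap\SL(V)$, and put $G=\Gamma/\mu_3$. ``Invariant'' means $\Gamma$-invariant.

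\begin{defn}
The group $\Gamma$ is \emph{good} if $G$ embeds in $\PGU_6(2)$, and embeds in $\PSU_6(2)$ when $\Gamma\subset\SL(V)$.
\end{defn}

Our aim is to show that $\Gamma$ is always good. It suffices to find an embedding $\Gamma\to\GU_6(2)$ that is the identity on $\mu_3$ and preserves determinants. In particular, it suffices to find a faithful unitary module with the same composition factors as $V$.

Call a multiset of roots of unity, or of characters, \emph{stable} if it is preserved by $\lambda\mapsto\lambda^{-2}$. The orbit of $\lambda$ under this map has length $1$ if $\lambda^3=1$, and length at least $3$ otherwise. The next lemma is a form of the usual smoothness condition on diagonal automorphisms; compare \cite{GL,Zh}.

\begin{lem}\label{lem:eigen}
The eigenvalues of every $g\in\Gamma$ of odd order form a stable multiset. Hence $V^{ss}$ is unitary, and $\det(g)^3=1$ for all $g\in\Gamma$.
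\end{lem}

\begin{proof}
The quadratic map $e\mapsto m_e$ sends the eigenspace $V_\lambda$ to the dual of $V_{\lambda^{-2}}$, and it has no nontrivial zero. So $\dim V_\lambda\le\dim V_{\lambda^{-2}}$. Going around the orbit of $\lambda$ gives equality. Thus $V$ and $V^\dagger$ have the same Brauer character.
\end{proof}

We will often use this with cancellation: if some of the composition factors of $V$ are those of a unitary module, then the sum of the others is unitary.

\begin{cor}\label{cor:small}
If $O_2(\Gamma)=1$, or if $4\nmid|\Gamma|$, then $\Gamma$ is good.
\end{cor}

\begin{proof}
If $O_2(\Gamma)=1$, then $V^{ss}$ is faithful. Otherwise $\Gamma=C\times\langle\sigma\rangle$ with $|C|$ odd and $\sigma$ of order $2$. Since $\sigma-1$ is a nonzero nilpotent $C$-endomorphism, some simple $C$-module occurs twice in $V$. Let $M$ be the sum of its $\dagger$-orbit. Then $V\cong M\oplus M\oplus M'$ over $C$, with $M$ and $M'$ unitary. Let $\sigma$ act by exchanging the two copies of $M$.
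\end{proof}

For any cubic form $F$, suppose that $g=1+M$ preserves $F$ and $M^2=0$. The form $m_{Mv}$ is fixed by $g$, so it vanishes on $Mv$. Hence $F(Mv)=0$, and
\begin{equation}\label{eq:quad}
b(Mv,v)=b(v,Mv).
\end{equation}
For a transvection $v\mapsto v+l(v)e$, with \emph{center} $e$ and \emph{axis} $l\ne0$, this says
\begin{equation}\label{eq:transv}
Q_e=l\,m_e.
\end{equation}
So $\Gamma$ contains at most one transvection with a given center.

\section{Embedding Criteria}\label{sect:crit}

\subsection{Invariant Planes}

Let $L$ be a finite group with $4\nmid|L|$. Then $L=C$ or $L=C:\langle\sigma\rangle$, with $|C|$ odd and $\sigma$ of order $2$. The algebra $\FF_2L$ is a product of matrix algebras over rings $\FF_q$ and $\FF_q[\epsilon]/(\epsilon^2)$. Indeed, the second kind comes from the simple factors of $\FF_2C$ on which $\sigma$ acts by an inner automorphism, and the other factors give the first kind. This has two consequences.
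\begin{itemize}
\item[(B1)] An $\FF_2L$-module $N$ embeds in another one $N'$ if and only if the socle and the radical of $N$ embed in those of $N'$. So $N$ embeds in $N'$ as soon as $N\otimes k$ embeds in $N'\otimes k$.
\item[(B2)] A $3$-dimensional $kL$-module is semisimple, or has the form $(\chi\otimes k[L/C])\oplus\chi'$ for characters $\chi,\chi'$. In both cases it is unitary as soon as its semisimplification is.
\end{itemize}

\begin{prop}\label{prop:plane}
Let $A\subset V$ be an invariant subspace of dimension $3$, and put $W=V/A$. Let $L$ be the image of $\Gamma$ in $\GL(A)\times\GL(W)$. If $4\nmid|L|$, $W\cong A^\dagger$ and $A\cong W^\dagger$, then $\Gamma$ is good.
\end{prop}

\begin{proof}
The module $A$ has an invariant $\FF_4$-form, so $L\subset\GL_3(\FF_4)$. The stabilizer of a maximal isotropic subspace in $\GU_6(2)$ is $\cH:\GL_3(\FF_4)$, where $\cH$ is the additive group of Hermitian $3\times3$ matrices. As an $L$-module, $\cH\otimes_{\FF_2}k\cong\Hom(W,A)$.

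Regard $U=\ker(\Gamma\to L)$ as a subgroup of $\Hom(W,A)$. We claim that $U\otimes_{\FF_2}k\to\Hom(W,A)$ is injective. By \eqref{eq:quad}, the quadratic map $M\mapsto b(Mv,v)$ is additive on $U$. Hence it is semilinear on the $k$-span of $U$. A relation $\sum c_iM_i=0$ with $M_i\in U$ therefore gives
\[
0=\sum c_i^2\,b(M_iv,v)=b\Bigl(v,\sum c_i^2M_iv\Bigr),
\]
and so $\sum c_i^2M_i=0$ by \eqref{eq:syzygy}. A shortest relation with $c_1=1$ thus has all its coefficients in $\FF_2$. This proves the claim.

Next we embed $\Gamma$ in a group $U^+:L$, where $U^+\otimes k$ embeds in $\Hom(W,A)$. If $|L|$ is odd, take $U^+=U$. Otherwise write $L=C:\langle\sigma\rangle$, lift $C$ to $\Gamma$, and choose a $C$-invariant splitting $V=A\oplus W$. Then $\Gamma\subset\Hom(W,A):L$. By the Frattini argument, $\sigma$ has a lift $y\sigma\in\Gamma$ normalizing $C$. The element $y\in\Hom(W,A)$ is fixed by $C$, and $y+\sigma(y)\in U$.

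If $y\notin U\otimes k$, take $U^+=U+\FF_2y$. If $y\in U\otimes k$, then $y+\sigma(y)$ lies in $(1+\sigma)(U^C\otimes k)\cap U=(1+\sigma)U^C$. We can then modify the lift by an element of $U^C$ to get an involution. So $\Gamma\cong U:L$, and we take $U^+=U$.

By (B1), $U^+$ embeds in $\cH$. Thus $\Gamma$ embeds in $\cH:L\subset\GU_6(2)$.
\end{proof}

\begin{cor}\label{cor:plane}
Suppose that $F$ vanishes on an invariant $3$-dimensional subspace $A$, and that $\Gamma$ acts on $A$ through a group of odd order. Then $\Gamma$ is good.
\end{cor}

\begin{proof}
The equivariant quadratic map $A\to W^*$, $a\mapsto m_a$, has no nontrivial zero. So it is surjective, and $|L|$ is odd. Comparing eigenspaces as in Lemma~\ref{lem:eigen} gives $W\cong A^\dagger$. Since $A\oplus W$ is unitary, we also get $A\cong W^\dagger$.
\end{proof}

\subsection{Deformation to the Fermat Cubic}

In this subsection we allow any $\dim V=n\geq5$.

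\begin{lem}\label{lem:deform}
Let $\bP\subset\GL(V)$ be a closed subgroup containing $\mu_3$, and let $D$ be a vector space of cubic forms with $\dim D=\dim\bP$. Let $F_0,F_1$ be smooth forms such that $\bP$ preserves both $F_0+D$ and $F_1+D$. Then the stabilizers of $F_0$ and $F_1$ in $\bP$ are isomorphic. The isomorphism can be chosen to fix $\mu_3$ and to preserve determinants.
\end{lem}

\begin{proof}
Let $S\subset\mathbb A^1$ be the open set where $F_t=(1-t)F_0+tF_1$ is smooth. Consider
\[
\bP\times S\longrightarrow D\times S,\qquad (g,t)\longmapsto(gF_t-F_t,\,t).
\]
Its differential is everywhere injective by \eqref{eq:syzygy}. Source and target are smooth of the same dimension, so the map is \'etale. The preimage of $\{0\}\times S$ is the family of stabilizers. It is \'etale over $S$, and finite by Theorem~\ref{thm:finite}. Hence it becomes a constant group scheme over a connected cover of $S$. The determinant of a section is a root of unity, so it is constant.
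\end{proof}

Consider a flag $I\subset R\subset V$ with $\dim I=\dim V/R=r$. Choose a splitting, and coordinates $a$ on $I$, $v$ on $R/I$, and $w$ on $V/R$. Let $\bU$ be the group of linear maps acting trivially on these three quotients.

\begin{cor}\label{cor:lang}
Suppose that $\Gamma$ preserves the flag, that $\bU$ fixes $\theta$, and that
\[
F=\Phi(a,w)+h(v)+f(v,w),\qquad f(v,0)=0.
\]
Here $\Phi$ is a combination of monomials $a_i^2w_j$ and $a_iw_j^2$, and $\Phi+h$ is assumed to be nondegenerate Hermitian. Then $\Gamma$ embeds in $\GU_n(2)$, compatibly with $\mu_3$ and with determinants.
\end{cor}

\begin{proof}
Let $D^+$ be the space of cubic forms in $v,w$ that vanish for $w=0$. Let $D\subset D^+$ be the subspace of Hermitian forms. Then $\dim D=2r(n-2r)+r^2=\dim\bU$. Put $F_0=\Phi+h$. The group $\bP=\bU\Gamma$ preserves $F+D^+=F_0+D^+$, and it fixes the trivectors of $F$ and $F_0$. So it preserves $F+D$ and $F_0+D$, and Lemma~\ref{lem:deform} applies.
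\end{proof}

\begin{rmk}\label{rmk:example}
The forms $\sum_{i=1}^3(a_i^2w_i+a_iw_i^2)+t\,w_1w_2w_3$ are smooth for all $t$. By Lemma~\ref{lem:deform} each of them is preserved by a group $2^9:\SL_3(\FF_4)$. For $t\ne0$ this group preserves no nondegenerate Hermitian form. Indeed, a multiple of such a form would differ from the given one by a cubic in $w$. That cubic would be $\SL_3(\FF_4)$-invariant with nonzero trivector, contrary to Lemma~\ref{lem:ternary} below.
\end{rmk}

\section{The Split Case}\label{sect:split}

\begin{lem}\label{lem:ternary}
A finite $2$-group preserving a ternary cubic form with nonzero trivector has order at most $2$.
\end{lem}

\begin{proof}
A central involution is a transvection, with center $e$ and axis $l$. Since $\theta(e,\cdot,\cdot)\neq0$, equation \eqref{eq:transv} shows that $l$ and $m_e$ are independent. The group fixes $e$, $l$ and $m_e$. So each of its nontrivial elements is a transvection with center $e$, and there is only one.
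\end{proof}

\begin{prop}\label{prop:split}
Suppose that $\Gamma$ preserves a decomposition $V=V_1\oplus V_2$ into $3$-dimensional subspaces, possibly exchanging them. Suppose that $\theta|_{V_1}\ne0$, and that either $\theta|_{V_2}\neq0$ or $F|_{V_2}$ is nondegenerate Hermitian. Then $\Gamma$ is good.
\end{prop}

\begin{proof}
Let $\Gamma^0$ be the stabilizer of $V_1$, and $\Gamma_i$ its image in $\GL(V_i)$. We define faithful $\Gamma_i$-modules $M_i$ in three cases.
\begin{enumerate}
\item If $F|_{V_i}$ is Hermitian, put $M_i=V_i$.
\item If $\theta|_{V_i}\ne0$ and $O_2(\Gamma_i)\ne1$, put $M_i=V_i$. By Lemma~\ref{lem:ternary}, $\Gamma_i\subset\SL(V_i)$ is the product of a group of odd order and a group of order $2$. So $M_i\cong(\chi_i\otimes k[\ZZ/2])\oplus\chi_i^{-2}$ for a character $\chi_i$.
\item Otherwise put $M_i=V_i^{ss}$.
\end{enumerate}

Suppose that (2) occurs with $\chi_i^3\ne1$. By Lemma~\ref{lem:eigen}, the composition factors of $V$ over $\Gamma^0$ are $\chi_i,\chi_i^{-2},\chi_i^4$, each twice, and $\Gamma^0/O_2(\Gamma^0)$ is cyclic of order $9$. An element exchanging $V_1$ and $V_2$ would centralize this quotient, because it centralizes $\mu_3$. This is impossible, since $\chi_i$ occurs only in $V_i$. So $\Gamma=\Gamma^0$. Both $\Gamma_1$ and $\Gamma_2$ are abelian, and $G\subset 2^2\times3\subset S_8$.

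Now assume that $\chi_i^3=1$ whenever (2) occurs. If one $M_i$ is of type (1) or (2), it is unitary, and then so is the other. We use $M_1\oplus M_2$ if $\Gamma=\Gamma^0$, and the module induced from $M_1$ otherwise.

If both are of type (3), then $O_2(\Gamma^0)=1$. Either $O_2(\Gamma)=1$, or $\Gamma=\Gamma^0\times\ZZ/2$ and $V\cong V_1\otimes k[\ZZ/2]$. In the last case $V_1^{ss}$ is unitary, and we use $V_1^{ss}\otimes k[\ZZ/2]$.
\end{proof}

\section{The Tangent Case}\label{sect:tangent}

\begin{prop}\label{prop:tangent}
If $\theta$ is of type (3) in Theorem~\ref{thm:trivector}, then $\Gamma$ is good.
\end{prop}

The proof occupies this section. Let $A=\{w=0\}$, $W=V/A$ and $\delta=\det W$. We have $\theta(A,A,\cdot)=0$, and $\theta$ gives $A\cong\bigwedge^2W^*\cong W\otimes\delta^{-1}$. Bases $e_0,e_1,e_2$ of $A$ correspond to bases $f_0,f_1,f_2$ of $W$, with $\theta(e_i,\cdot,\cdot)=\det(f_i,\cdot,\cdot)$. We write $a_i$ and $w_i$ for the coordinates. A $2$-element of $\Gamma$ has the same matrix on $A$ and on $W$.

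Since $\det V=\delta^{-1}$, we have $\delta^3=1$ and $\det A=\delta$. The Brauer character of $V$ is that of $A$ times that of $1\oplus\delta$, and the latter never vanishes. So Lemma~\ref{lem:eigen} shows that \emph{$A^{ss}$ is unitary}.

The form $h=F|_A$ is Hermitian, and $a\mapsto m_a$ is semilinear on $A$. Write $m_i=m_{e_i}$ and $Q_i=Q_{e_i}$. If $e_i$ is in the left kernel of $h$, then $m_i\in W^*$. If it is in the right kernel, then $Q_i\in\Sym^2W^*$.

Let $L$ and $U$ be the image and the kernel of $\Gamma\to\GL(A)$. An element $g\in U$ is trivial on $\bigwedge^2W^*$, hence on $W$. It fixes $m_a$ and $Q_a$ for all $a\in A$, so
\begin{equation}\label{eq:rad}
(g-1)V\subset\mathrm{rad}(h)\qquad(g\in U).
\end{equation}
Finally, if $Q\in\Sym^2W^*$ has bilinear form $\det(f_i,\cdot,\cdot)$, then for $p\in W$ and $l\in W^*$,
\begin{equation}\label{eq:conic}
Q(w+l(w)p)+Q(w)=l(w)\det(f_i,p,w)+l(w)^2Q(p).
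\end{equation}
By Theorem~\ref{thm:normal} there are seven possibilities for $h$.

\subsection{The Case $\mathrm{rad}(h)=0$}

Here $U=1$. If $h$ is nondegenerate, then $A\oplus(A\otimes\delta)$ is faithful and unitary. If $h=a_0^3+a_1^2a_2$, the three coordinate axes of $A$ are invariant, so $|\Gamma|$ is odd.

Let $h=a_0^2a_1+a_1^2a_2$. The lines $\langle e_0\rangle$ and $\langle e_2\rangle$ are invariant, so the Sylow $2$-subgroup $P$ is normal. Its elements act by $e_1\mapsto e_1+se_0+s^2e_2$. They fix $Q=Q_2+m_0^2\in\Sym^2W^*$, and \eqref{eq:conic} gives
\[
s=Q(f_0)s^2+Q(f_2)s^4.
\]
So $|P|\le4$. An element of odd order has eigenvalues $\lambda,\lambda^{-2},\lambda^4$ on $A$, and stability gives $\lambda^9=1$. Hence $G$ is $P$ or $P:3$, and it embeds in $S_8$.

\subsection{The Case $h=0$}

The map $a\mapsto m_a$ gives $W\cong A^\dagger$. A Sylow $2$-subgroup of $L$ therefore lies in $\GU_3(2)$, hence in a quaternion group of order $8$.

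Suppose that it contains an element $u$ of order $4$. The map $a\mapsto Q_a$ splits $\Sym^2W^*\to\bigwedge^2W^*$. So $\Sym^2W^*$ is a sum of two $3$-dimensional modules and is killed by $(u-1)^3$. But in a basis where $u$ acts by $w_0\mapsto w_0+w_1$ and $w_1\mapsto w_1+w_2$, we find $(u-1)^3(w_0w_1)=w_2^2$.

Thus $4\nmid|L|$. By (B2) we get $A\cong A^\dagger\cong W$, and Proposition~\ref{prop:plane} applies.

\subsection{The Case $h=a_2^3$}

Put $I=\langle e_0,e_1\rangle$. The forms $m_0,m_1$ cut out an invariant line $\langle z\rangle\subset W$, and $W/\langle z\rangle\cong I^\dagger$.

We first show that $\delta=1$. Let $g$ have odd order. Its eigenvalue on $A/I$ lies in $\mu_3$, so by stability all its eigenvalues on $A$ do. Since $\det W=\det A$, it has the same eigenvalues on $W$ as on $A$. They are thus permuted by multiplication by $\delta(g)$. If $\delta(g)\ne1$, they are $1,\omega,\omega^2$. Their product $\delta(g)$ is then $1$, a contradiction.

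So $W\cong A$. If $4\nmid|L|$, then (B2) and Proposition~\ref{prop:plane} apply. Assume that a Sylow $2$-subgroup $\bar P$ of $L$ has order at least $4$. If $z\notin\langle f_0,f_1\rangle$, then $\bar P$ acts faithfully on $I\cong I^\dagger$, which is impossible because $|\GU_2(2)|=18$. So we may take $z=f_0$.

Now $\bar P$ is normal in $L$, and its elements have the form
\[
u\colon\quad f_1\mapsto f_1+sf_0,\qquad f_2\mapsto f_2+s'f_1+s''f_0.
\]
Here $s=0$ if and only if $s'=0$, since $W/\langle z\rangle\cong I^\dagger$. We have $Q_0\circ u=Q_0$ and $Q_1\circ u=Q_1+sQ_0$. Put $\rho=Q_1(f_0)$. When $s=0$, equation \eqref{eq:conic} gives
\[
s''+\rho s''^2=0,\qquad s''^2Q_0(f_0)=0.
\]
So at most two elements have $s=0$, and some $u\in\bar P$ has $s\ne0$. It has a single Jordan block, and $u^2\ne1$ has $s=0$. Hence $\rho\neq0$ and $Q_0(f_0)=0$. Evaluating $Q_1\circ u=Q_1+sQ_0$ at $f_1$ gives $\rho s^2=sQ_0(f_1)$. So $\bar P$ is cyclic of order $4$. Elements of odd order centralize it and are therefore scalar.

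By \eqref{eq:rad} and \eqref{eq:quad}, an element of $U$ is $v\mapsto v+M_0(v)e_0+M_1(v)e_1$, where $M_i\in W^*$ and
\[
M_0^2m_0+M_1^2m_1=M_0Q_0+M_1Q_1.
\]
The forms $m_0,m_1,Q_0$ and $Q_1+\rho w_0^2+w_0w_2$ do not involve $w_0$. Also $m_0\in\langle w_2\rangle$, since $u$ fixes it. Put $\mu=M_0(f_0)$. The coefficients of $w_0^3$, $w_0^2$ and $w_0$ give
\[
M_1(f_0)=0,\qquad \mu^2m_0=\rho M_1,\qquad\mu Q_0=M_1w_2.
\]
As $Q_0$ is not a square, $\mu=0$ and $M_1=0$. So $|U|\le2$ by \eqref{eq:transv}, and $|G|\le8$.

\subsection{The Case $\mathrm{rad}(h)=\langle e_0\rangle$}

Now $|U|\le2$ by \eqref{eq:rad} and \eqref{eq:transv}. Let $T\subset L$ be the subgroup acting trivially on $e_0$ and on $A/\langle e_0\rangle$. Its elements are $e_i\mapsto e_i+l_ie_0$ for $i=1,2$. They act on $W$ by $w\mapsto w+l(w)f_0$, where $l=l_1w_1+l_2w_2$. If $T\ne0$, the invariance of $m_0$ and $Q_0$ gives $m_0(f_0)=Q_0(f_0)=0$.

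\subsubsection{The Form $h$ Is Nondegenerate on $A/\langle e_0\rangle$}

Then $L/T\subset\GU_2(2)\times k^\times$. If $U\neq1$, the two factors of $Q_0$ in \eqref{eq:transv} span distinct invariant lines in $(W/\langle f_0\rangle)^*$, so $|L/T|$ is odd. Thus Corollary~\ref{cor:small} applies when $T=0$.

Assume $T\ne0$. Choose the bases so that $Q_0=w_1w_2$, and lift $W$ to $V$ so that $m_1$ and $m_2$ vanish on it. Let $g\in\Gamma$ lie over $l\in T$. The equations $b(ge_i,gw)=b(e_i,w)$ show that the $A$-component of $gw$ is $m_0(w)p$ modulo $e_0$. Here $p\in\langle e_1,e_2\rangle$ is defined by $b(e_i,p)=l_i^2$. The equations $b(gw,ge_i)=b(w,e_i)$ and \eqref{eq:conic} then give
\begin{equation}\label{eq:two}
b(p,e_1)m_0^2+l_2w_2^2+\rho_1l^2=0,\qquad b(p,e_2)m_0^2+l_1w_1^2+\rho_2l^2=0,
\end{equation}
where $\rho_i=Q_i(f_0)$.

Suppose that $m_0$ is proportional to neither $w_1$ nor $w_2$. Then $U=1$. Evaluate \eqref{eq:two} at a nonzero $z\in\langle f_1,f_2\rangle$ with $m_0(z)=0$. We find that $l$ is $l(z)^2$ times a fixed linear form, so $|T|=2$. An element of odd order preserves the three lines $\langle m_0\rangle,\langle w_1\rangle,\langle w_2\rangle$ and centralizes $T$, so it is scalar. Hence $|G|\le4$.

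Otherwise we may assume $m_0\in\langle w_1\rangle$. The lines $\langle w_1\rangle$ and $\langle w_2\rangle$ are invariant, so $|L/T|$ is odd. Evaluating \eqref{eq:two} at $f_2$ gives $l_2=\rho_1l_2^2$. When $l_2=0$, one of the $b(p,e_i)$ is a fixed nonzero multiple of $l_1^4$, and evaluating at $f_1$ leaves at most four values of $l_1$. So $|T|\le8$.

An element of odd order has eigenvalues $\alpha_0$ on $e_0$ and $\alpha_1,\alpha_2$ on $e_1,e_2$ modulo $e_0$, all in $\mu_3$. Since $m_0\in\langle w_1\rangle$, we have $\alpha_0^2\alpha_1\delta=1$ with $\delta=\alpha_0\alpha_1\alpha_2$. Thus $\alpha_1=\alpha_2$, and the element acts on $T$ by the scalar $\alpha_0/\alpha_1$. Lemma~\ref{lem:extra} with $r=4$ embeds $G$ in $\PSU_6(2)$.

\subsubsection{The Form $h=a_1^2a_2$}

The lines spanned by $e_1$ and $e_2$ in $A/\langle e_0\rangle$ are invariant. So $G=P:C$ with $P/U=T$ and $|C|$ odd. An element of odd order has eigenvalues $\alpha,\lambda,\lambda^{-2}$ on $A$, where $\alpha$ belongs to $e_0$. By stability, either $\alpha,\lambda\in\mu_3$, or $\lambda$ has order $9$ and $\alpha=\lambda^4$. Since the pairs $(\alpha,\lambda)$ form a group, $|C|\le3$. If $|T|\le4$, Lemma~\ref{lem:extra} embeds $G$ in $3\times\SU_4(2)$. Assume $|T|\geq8$.

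From $b(ge_2,gw)=b(e_2,w)$ we get $l_2^2m_0=m_2(f_0)\,l$. This has at most two solutions unless $m_2(f_0)=0$. So $m_2(f_0)=0$ and $l=tw_1$ with $t\in k$. From $b(gw,ge_1)=b(w,e_1)$ we get
\[
tQ_0=tw_1w_2+t^2Q_1(f_0)w_1^2.
\]
Hence $Q_1(f_0)=0$ and $Q_0=w_1w_2$. Extend $a_1,a_2$ to $V$ so that $m_1=a_2$ and $Q_2=a_1^2+w_0w_1$. Then
\[
F=a_1^2a_2+a_0^2m_0+a_2^2m_2+a_0w_1w_2+a_1Q_1+a_2w_0w_1+c(w),
\]
where $\langle m_0,m_2\rangle=\langle w_1,w_2\rangle$. We have $c(f_0)\ne0$. Otherwise all partial derivatives except $\partial_{w_1}F$ and $\partial_{w_2}F$ vanish on $f_0+\langle e_0,e_2\rangle$. These two have a common zero there, since their leading forms are independent squares.

The invariance of $b$ shows that an element $g$ over $t$ acts by
\[
w_0\mapsto w_0+tw_1,\quad a_2\mapsto a_2+t^2m_0,\quad a_1\mapsto a_1+\sqrt t\,w_1,\quad a_0\mapsto a_0+ta_1+M,
\]
for some $M\in W^*$. Setting $a=0$ in $F\circ g=F$ gives
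\begin{multline*}
M^2m_0+Mw_1w_2+t^4m_0^2m_2+\sqrt t\,w_1(Q_1+tw_1w_2)+t^2m_0w_0w_1\\
=c(w)+c(w+tw_1f_0).
\end{multline*}
The coefficient of $w_0^2$ gives $M(f_0)^2m_0=t\,c(f_0)w_1$. So $m_0\in\langle w_1\rangle$ and $m_2(f_2)\neq0$. The coefficient of $w_1^2w_2$ now expresses $M(f_1)$ as a polynomial in $\sqrt t$ of degree exactly $8$. The coefficient of $w_1^3$ expresses $M(f_1)^2$ as one of degree at most $8$. Therefore $|T|\le16$.

An element of odd order acts on $T$ by $\alpha/\lambda$, and it is scalar if $\alpha=\lambda$. Lemma~\ref{lem:extra} with $r=4$ embeds $G$ in $\PSU_6(2)$. This proves Proposition~\ref{prop:tangent}.

\section{The Case of an Invariant Linear Factor}\label{sect:factor}

\begin{prop}\label{prop:factor}
Suppose that $\theta=x\wedge\eta\neq0$, where the line $\langle x\rangle\subset V^*$ is invariant. Then $\Gamma$ is good.
\end{prop}

The proof occupies this section. Put $Z=\ker x$ and choose $e_0$ with $x(e_0)=1$. We regard $\eta=\theta(e_0,\cdot,\cdot)$ as an alternating form on $Z$, invariant up to scalars.

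The form $H=F|_Z$ is Hermitian. On its left kernel, the quadratic form $b(\cdot,e_0)$ has no nontrivial zero. So this kernel has dimension at most $1$. By Theorem~\ref{thm:normal}, either $H$ is nondegenerate, or
\[
H=N_j(x_1,\dots,x_j)+v_1^3+\dots+v_{5-j}^3,\qquad1\le j\le5.
\]
We write $e_1,\dots,e_j$ for the basis vectors belonging to $N_j$.

A nontrivial element of $\Gamma$ that is trivial on $Z$ fixes $\eta$, hence $x$. It is a transvection with axis in $\langle x\rangle$, and by \eqref{eq:transv} its center spans the right kernel of $H$. There is at most one such element. We call it $\tau$.

\subsection{The Cases Where $Z$ Splits}

\begin{lem}\label{lem:Zsplit}
Suppose that $Z$ is the direct sum of an invariant subspace $Z'$, on which $H$ is nondegenerate, and at most three invariant lines. Suppose that the right kernel of $H$ is zero or one of these lines. Then $\Gamma$ is good.
\end{lem}

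\begin{proof}
The module $Z'\oplus(V/Z')^{ss}$ is unitary, and it is faithful unless $\tau$ exists. If $\tau$ exists, divide $V$ by all summands of $Z$ except the right kernel. The central element $\tau$ acts nontrivially on this $2$-dimensional quotient. So $\Gamma$ acts on it by matrices $\chi(g)\left(\begin{smallmatrix}1&\psi(g)\\0&1\end{smallmatrix}\right)$, where $\psi$ is a homomorphism to $k$ with $\psi(\tau)\ne0$.

The character $\chi$ occurs twice in a stable multiset of size at most $4$, so $\chi^3=1$. From $\psi$ we obtain a homomorphism $\Gamma\to\ZZ/2$ that is nontrivial on $\tau$. Replacing $\chi\oplus\chi$ by $\chi\otimes k[\ZZ/2]$ gives a faithful unitary module.
\end{proof}

The lemma applies when $H$ is nondegenerate. It applies when $j=2$, with $Z'=\{x_1=x_2=0\}$ and the lines $\langle e_1\rangle,\langle e_2\rangle$.

It also applies when $j=3$ and $\eta(e_1,e_3)\ne0$. In that case let $Z''$ be the $\eta$-orthogonal complement of $\langle e_1,e_3\rangle$. Take $Z'=Z''\cap\ker x_2$, and the lines $\langle e_1\rangle$, $\langle e_3\rangle$ and $\{z\in Z''\mid b(Z',z)=0\}$.

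\subsection{The Case $j=5$}

On $Z$ we have $m_{e_1}=x_2$ and $Q_{e_5}=x_4^2$. So the subspaces
\[
\langle e_1,e_3\rangle=\{z\in Z\mid Q_z|_Z\in\langle x_2^2\rangle\},\qquad\langle e_3,e_5\rangle=\{z\in Z\mid m_z|_Z\in\langle x_4\rangle\}
\]
are invariant. Thus $\Gamma$ acts diagonally on $\langle e_1,e_3,e_5\rangle$, and Corollary~\ref{cor:plane} applies.

\subsection{The Case $j=4$}

In the same way, $\langle e_1\rangle\subset\langle e_1,e_3\rangle$ and $\langle e_4\rangle\subset\langle e_2,e_4\rangle$ are invariant. So is their common two-sided orthogonal in $Z$, the line spanned by the remaining basis vector $e'$. The Sylow $2$-subgroup $P$ is therefore normal. Its elements act by
\[
e_3\mapsto e_3+se_1,\qquad e_2\mapsto e_2+s^2e_4,\qquad e_0\mapsto e_0+B\quad(B\in Z).
\]
Let $T$ be the group of values of $s$. The kernel of $P\to T$ has order at most $2$, so by Corollary~\ref{cor:small} we may assume $T\ne0$. The $P$-invariant form $\eta(\cdot,e_4)$ then vanishes on $e_1$.

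The invariance of $b(e',e_0)$, $b(e_1,e_0)$, $b(e_2,e_0)$ and $b(e_0,e_4)$ gives $v_1(B)=x_2(B)=0$ and
\[
x_3(B)=b(e_4,e_0)s^4+\eta(e_2,e_4)s^2,\qquad x_3(B)^2=\eta(e_3,e_4)\,x_3(B).
\]
Since $b(e_4,e_0)\ne0$, we get $|T|\le8$. So $P$ embeds in $\SU_5(2)$ by Lemma~\ref{lem:extra}.

An element of odd order has eigenvalues $\lambda,\lambda^{-2},\lambda^4,\lambda^{-8},\lambda^{16}$, and an eigenvalue in $\mu_3$ on $e'$. Stability gives $\lambda^{33}=1$. The element multiplies $T$ by $\lambda^{-3}$, and $|T|\le8$ forces $\lambda^3=1$. Hence $G=P$, or $G=P\times3$ and $\Gamma\not\subset\SL(V)$. In both cases $\Gamma$ is good.

\subsection{The Case $j=1$}

Scale the radical vector $e$ of $H$ so that $m_e=x$. We have $Q_e=xn$, where $n\in V^*$ restricts to $\eta(e,\cdot)$ on $Z$. If $n\in\langle x\rangle$, then Corollary~\ref{cor:lang} applies to the flag $\langle e\rangle\subset Z$. Assume that $x$ and $n$ are independent.

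The form $H$ is nondegenerate on $\bar Z=Z/\langle e\rangle$. Let $\chi$ be the character of $\langle e\rangle$. Then $V/Z\cong\chi^{-2}$, so $\chi^3=1$ by stability. We identify $G$ with $\ker\chi$, which fixes $e$, $x$, $n$ and $\eta$. It also fixes the vector $u\in\bar Z$ defined by $b(\cdot,u)=n^2$ on $\bar Z$.

\subsubsection{The Case $n(u)\ne0$}

Here $H$ is nondegenerate on $\ker n\subset\bar Z$. Let $Y\subset V$ be the invariant hyperplane $\{n=x\}$. With $a$ the coordinate along $e$, we have
\[
F|_Y=a^2x+ax^2+h(v)+f(v,x),
\]
where $h$ is a nondegenerate Hermitian form in three variables and $f(v,0)=0$. This form is smooth.

A nontrivial element acting trivially on $Y$ lies in $\ker\chi$, so it is a transvection with some center $p\in Y$. Then $Q_p|_Y=0$ by \eqref{eq:transv}, contradicting the smoothness of $F|_Y$. So $\Gamma$ acts faithfully on $Y$. Corollary~\ref{cor:lang} for $Y$, together with $\chi$, embeds $\Gamma$ in $\GU_5(2)\times\GU_1(2)$.

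\subsubsection{The Case $n(u)=0$ with $\langle u\rangle$ Not Rational}

Let $S\subset\bar Z$ be the smallest rational subspace containing $u$. The group $G$ fixes $S$ pointwise.

Suppose $\dim S=2$. Then $H$ vanishes on $S$, because the zeros of $v_1^3$ and of $v_1^3+v_2^3$ are rational. Let $A\subset Z$ be the preimage of $S$. We have $n(A)=0$, so $\eta|_A$ descends to $S$. An element $g\in G$ acts on $A$ by $s\mapsto s+l(s)e$, and $(g-1)Z\subset A$. The invariance of $\eta$ gives
\[
\eta(s,(g-1)z)=l(s)n(z)\qquad(s\in A,\ z\in Z).
\]
If $l\ne0$, then $\eta$ is nondegenerate on $S$, and the kernel of $g-1$ on $\bar Z$ equals $\ker n$. This makes $\langle u\rangle$ rational, a contradiction. So $G$ acts trivially on $A$, and Corollary~\ref{cor:plane} applies.

Suppose $\dim S\geq3$. The image of $G$ in $\GU_4(2)$ fixes a rational hyperplane pointwise, so it has order at most $3$. Let $g$ be in the kernel. Since $g$ preserves $\eta$, it acts on $Z$ by $z\mapsto z+\gamma n(z)e$. The scalar $\gamma$ determines $g$, because $\tau$ does not exist here by \eqref{eq:transv}.

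The invariance of $b(z,e_0)$ gives $ge_0\equiv e_0+\beta u$ modulo $e$, with $\beta=\gamma^2+\gamma$. For $z\in Z\cap\ker n$, the invariance of $b(e_0,z)$ gives
\[
\beta^2b(u,z)=\beta\,\eta(u,z).
\]
Since $\langle u\rangle$ is not rational, $b(u,z)\ne0$ for some such $z$. So $\beta$ takes at most two values, and the kernel is a $2$-group of order at most $4$. Thus $G$ embeds in $S_8$.

\subsection{The Remaining Cases}

Two cases are left:
\begin{itemize}
\item $j=3$ and $\eta(e_1,e_3)=0$. Put $I=\langle e_1,e_3\rangle$ and $x'=m_{e_1}$.
\item $j=1$, $n\notin\langle x\rangle$, $n(u)=0$, and $\langle u\rangle$ is rational. Let $I\subset Z$ be the preimage of $\langle u\rangle$, and put $x'=n$.
\end{itemize}
We treat them together. In both cases $b(I,I)=0$ and $\theta(I,I,\cdot)=0$, and $a\mapsto m_a$ is a semilinear bijection from $I$ to $\langle x,x'\rangle$. The group $\Gamma$ acts diagonally on $I$. Put
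\[
R=\{x=x'=0\},\qquad V'=R/I,\qquad W=V/R\cong I^\dagger.
\]
The form $H$ induces a nondegenerate Hermitian form $h$ on the $2$-dimensional space $V'$.

Use coordinates $a,v,w$ as in Corollary~\ref{cor:lang}. For $a\in I$, the restriction of $Q_a$ to $Z$ is a multiple of $x'^2$. So
\[
Q_a\equiv x\,y_a(v)\pmod{\Sym^2W^*},
\]
where $y\colon I\to V'^*$ is given by $y_a=\eta(a,\cdot)$. Let $e,e'\in I$ satisfy $m_e=x$ and $m_{e'}=x'$. Then
\begin{equation}\label{eq:star}
Q_e|_Z\ne0\quad\text{if }j=3,\qquad\qquad Q_e=xx'\quad\text{if }j=1.
\end{equation}

\begin{lem}\label{lem:bottom}
If $g\in\Gamma$ is a $2$-element and $(g-1)V\subset I$, then $(g-1)V\subset\ker y$.
\end{lem}

\begin{proof}
Write $g-1=M_1e+M_2e'$ with $M_i\in(V/I)^*$. Equation \eqref{eq:quad} reads
\[
M_1^2x+M_2^2x'=M_1Q_e+M_2Q_{e'}.
\]
Restricting to $Z$ shows that $M_2\in W^*$, and also that $M_1\in W^*$ if $j=3$. If $j=1$, the terms of degree $2$ in $v$ give $M_1\in W^*$. The terms of degree $1$ in $v$ now give $M_1y_e+M_2y_{e'}=0$.
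\end{proof}

\subsubsection{The Case $y\neq0$}

Let $A\subset R$ be the common kernel of the forms $y_a$. A $2$-element $g$ acts trivially on $I$ and $W$ and fixes every $Q_a$, so $(g-1)V\subset A$. If $y$ has rank $2$, then $A=I$, and $|\Gamma|$ is odd by Lemma~\ref{lem:bottom}.

Let $y$ have rank $1$. Write $\ker y=\langle c\rangle$ and $A=I\oplus\langle p\rangle$. Then $\Gamma$ preserves a full flag, so its Sylow $2$-subgroup $P$ is normal. For $g\in P$ write $gp=p+c_g$ with $c_g\in I$, and $(g-1)z\equiv l(z)p$ modulo $I$ for $z\in V$. Since $\theta(p,I,\cdot)=0$, the invariance of $b(p,z)$ and $b(z,p)$ gives
\[
m_{c_g}=F(p)\,l,\qquad Q_{c_g}=F(p)\,l^2.
\]
If $F(p)=0$, then $c_g=0$ and Corollary~\ref{cor:plane} applies.

Otherwise scale $p$ so that $F(p)=1$. Then $Q_{c_g}=m_{c_g}^2$. This forces $c_g\in\langle c\rangle$ and leaves at most four values for $c_g$. Let $T$ be the group of these values. By Lemma~\ref{lem:bottom} and \eqref{eq:transv}, the kernel of $P\to T$ has order at most $2$. By Corollary~\ref{cor:small} we may assume $T\ne0$.

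Now $Q_c\in\langle m_c^2\rangle$. So the character of $\langle c\rangle$ has values in $\mu_3$, and we identify $G$ with its kernel. Also $m_c\notin\langle x\rangle$ by \eqref{eq:star}. Let $\beta$ and $\zeta$ be the characters of $G$ on $I/\langle c\rangle$ and $A/I$. We have $\zeta^3=1$, and stability gives $\beta^3=1$. The characters on $V/Z$ and $R/A$ are both $\beta$, the latter because of the term $x\,y_a$ in $Q_a$.

An element of $G$ of odd order is thus determined modulo $P$ by $(\beta,\zeta)$, and it acts on $T$ by $\zeta^{-1}$. Lemma~\ref{lem:extra} with $r=2$ embeds $G$ in $3\times\SU_4(2)$.

\subsubsection{The Case $y=0$}

Here we use Lemma~\ref{lem:deform} with $D=\Sym^3W^*$. Let $\bU$ be the unipotent group of the flag $I\subset R$. Put
\[
\bU_0=\Hom(W,I),\qquad\bar\bU=\bU/\bU_0=\Hom(W,V')\oplus\Hom(V',I).
\]
The group $\bU_0$ preserves $F+D$, and $\dim\bU_0=\dim D=4$. Let $\cA\subset\bar\bU$ be the stabilizer of $F+D$. Expanding $F$, we see that $(B,C)\in\bar\bU$ lies in $\cA$ if and only if
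\begin{equation}\label{eq:A}
m_{Cv}(w)=b(v,Bw),\qquad Q_{Cv}(w)=b(Bw,v)+x(w)\,\eta(Bw,v)
\end{equation}
for all $v\in V'$ and $w\in W$. On the right, $b$ and $\eta$ are the induced forms on $V'$. Choose coordinates with $h=v_1^3+v_2^3$, and write $\eta=t\,v_1\wedge v_2$ on $V'$.

\emph{Step 1: splitting the group.} The equations \eqref{eq:A} are invariant under $\SU_2(2)\cong S_3$ acting on $V'$. Its elements of order $3$ have no nonzero fixed vector on $\bar\bU$. Hence $\cA$ and $\bar\bU$ are sums of copies of the $2$-dimensional simple projective $\FF_2S_3$-module.

Let $L$ be the image of $\Gamma$ in $\GL(I)\times\GL(V')\times\GL(W)$. Its Sylow $2$-subgroups lie in this $S_3$, so $H^2(L,\cA)=H^1(L,\bar\bU)=0$. After changing the splitting of the flag, we may therefore assume that the group generated by $\cA$ and $\Gamma$ modulo $\bU_0$ is $\cA:L$, with $L$ block diagonal. Let $\bP$ be its preimage in $\GL(V)$. It contains $\Gamma$ and preserves $F+D$.

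As an $S_3$-module, $\cA$ is generated by its elements fixed by $v_1\leftrightarrow v_2$. By \eqref{eq:A}, these are given by $Bw=m_c(w)\cdot(1,1)$ and $Cv=(v_1+v_2)c$, where $c$ runs through the group
\[
\cA_0=\{c\in I\mid Q_c=m_c^2+t\,x\,m_c\}.
\]

\emph{Step 2: $\FF_4\cA_0$ is an $\FF_4$-form of $\langle\cA_0\rangle$.} Let $t=0$. A relation $\sum\gamma_ic_i=0$ with $c_i\in\cA_0$ gives $\sum\gamma_im_{c_i}^2=0$, hence $\sum\gamma_i^{1/4}c_i=0$. So a shortest relation with $\gamma_1=1$ has coefficients in $\FF_4$.

Let $t\neq0$. We show that $\FF_2$-independent elements of $\cA_0$ are $k$-independent. Suppose first that $c\neq0$ and $\gamma c$ both lie in $\cA_0$, with $\gamma\notin\FF_2$. Then
\[
(\gamma+\gamma^4)m_c=(\gamma+\gamma^2)\,t\,x.
\]
So $c\in\langle e\rangle$ and $Q_e\in\langle x^2\rangle$, contrary to \eqref{eq:star}.

Suppose next that $c_1,c_2,c_3\in\cA_0$ are $\FF_2$-independent. By the first case, $c_1,c_2$ is a basis of $I$. Write $c_3=\gamma_1c_1+\gamma_2c_2$ and $d_i=\gamma_i+\gamma_i^2$. The $d_i$ are not both zero, and
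\[
\sum(d_i+d_i^2)m_{c_i}^2=t\,x\sum d_im_{c_i}.
\]
The left side is a square, so $tx=\kappa\sum d_im_{c_i}$ for some $\kappa\in k$. Then $d_i=(1+\kappa)d_i^2$ for $i=1,2$. Thus one of $d_1$, $d_2$, $d_1+d_2$ vanishes, and one of $\gamma_1$, $\gamma_2$, $\gamma_1+\gamma_2$ lies in $\FF_2$. Adding an $\FF_2$-combination of $c_1,c_2$ to $c_3$ now leads back to the first case.

In particular $\cA$ is finite and $\dim\bP=4$.

\emph{Step 3: an invariant Hermitian form.} The group $L$ normalizes $\cA$ and acts on $V'$ through $\GU_2(2)=\mu_3\times S_3$. Since $S_3$ also normalizes $\cA$, each element of $L$ preserves $\cA_0$ up to a factor in $\mu_3$. So $\FF_4\cA_0$ is invariant.

Lemma~\ref{lem:eigen} gives $I\cong I^{\dagger\dagger}$. As $I$ is semisimple, the same holds for an invariant complement of $\langle\cA_0\rangle$. Hence $\FF_4\cA_0$ extends to an invariant $\FF_4$-form $I_0$ of $I$. Take a basis of $I_0$, with coordinates $a_1,a_2$, and let $w_1,w_2$ be the images of the basis vectors under $c\mapsto m_c$. Put
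\[
F_0=\sum_{i=1}^2(a_i^2w_i+a_iw_i^2)+v_1^3+v_2^3.
\]
This is a nondegenerate Hermitian form fixed by $L$. Its group $\cA_0$ is $I_0$, which contains that of $F$. The stabilizer of $F_0+D$ in $\bar\bU$ is an $S_3$-module, so it contains $\cA$. Thus $\bP$ preserves $F_0+D$, and Lemma~\ref{lem:deform} embeds $\Gamma$ in $\Aut(F_0)\cong\GU_6(2)$. This proves Proposition~\ref{prop:factor}.

\section{Proof of the Main Theorems}\label{sect:proof}

\begin{prop}\label{prop:all}
For every smooth cubic form in six variables, $\Gamma$ is good.
\end{prop}

\begin{proof}
If $\theta=0$, then $F$ is equivalent to the Fermat form. Types (4), (3) and (2) of Theorem~\ref{thm:trivector} are covered by Propositions~\ref{prop:split}, \ref{prop:tangent} and \ref{prop:factor}.

Let $\theta$ be of type (1). Let $K$ be its $3$-dimensional kernel, and put $W=V/K$. Every nonzero element of $W^*$ divides $\theta$. By Proposition~\ref{prop:factor} we may assume that $W^*$ has no invariant line. The maps $a\mapsto m_a$ and $a\mapsto\sqrt{Q_a}$ are additive injections $K\to V^*$. They send the left and right kernels of $F|_K$, respectively, to invariant subspaces of $W^*$. In particular $F|_K$ does not have rank $2$.

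If $F|_K$ has rank $3$, apply Proposition~\ref{prop:split} with $V_2=K$ and $V_1=\{v\mid b(K,v)=0\}$. If $F|_K=0$, apply Corollary~\ref{cor:lang} with $I=R=K$.

Let $F|_K$ have rank $1$. Its left and right kernels coincide, since otherwise their intersection would give an invariant line in $W^*$. Call this subspace $I$. For the same reason, its two images in $W^*$ coincide, say with $\langle w_1,w_2\rangle$. With $R=\{w_1=w_2=0\}$ we get $F=\Phi(a,w)+h(v)+f(v,w)$ as in Corollary~\ref{cor:lang}, where $\Phi$ is nondegenerate. The binary cubic $h$ is Hermitian. It is nondegenerate, since a singular point of $h$ would lift to a singular point of $F$ in $R$. Finally, $\theta=w_1\wedge w_2\wedge l(v)$ for a linear form $l$, and this is fixed by $\bU$. So Corollary~\ref{cor:lang} applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:symp}]
Let $X=\{F=0\}$. We have $\Omega^3_X\cong T_X\otimes K_X$. The normal bundle sequence identifies $H^1(X,\Omega^3_X)$ with $H^0(X,K_X(3))$, on which $g\in\Aut(F)$ acts by pullback through $\det g$. Hence
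\[
\Aut^s(X)=(\Aut(F)\cap\SL(V))/\mu_3.
\]
Its index in $\Aut(X)$ divides $3$ by Lemma~\ref{lem:eigen}. By Proposition~\ref{prop:all}, $\Aut(X)$ embeds in $\PGU_6(2)$ and $\Aut^s(X)$ embeds in $\PSU_6(2)$. Conversely, these two groups are $\Aut(X)$ and $\Aut^s(X)$ for the Fermat cubic.
\end{proof}

\begin{thebibliography}{FWZ26b}

\bibitem[AKPW23]{AKPW} A.~Auel, A.~Kulkarni, J.~Petok and J.~Weinbaum, \emph{A census of cubic fourfolds over $\FF_2$}, arXiv:2306.09908.

\bibitem[Ben13]{Ben} O.~Benoist, \emph{S\'eparation et propri\'et\'e de Deligne--Mumford des champs de modules d'intersections compl\`etes lisses}, J. Lond. Math. Soc. \textbf{87} (2013).

\bibitem[Che23]{Cheng} R.~Cheng, \emph{$q$-bic forms}, arXiv:2301.09929.

\bibitem[CH88]{CH} A.~M.~Cohen and A.~G.~Helminck, \emph{Trilinear alternating forms on a vector space of dimension $7$}, Comm. Algebra \textbf{16} (1988).

\bibitem[CS99]{CS} J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere packings, lattices and groups}, third ed., Springer, 1999.

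\bibitem[DD19]{DD} I.~Dolgachev and A.~Duncan, \emph{Automorphisms of cubic surfaces in positive characteristic}, Izv. Math. \textbf{83} (2019).

\bibitem[DK09]{DK} I.~Dolgachev and J.~Keum, \emph{Finite groups of symplectic automorphisms of K3 surfaces in positive characteristic}, Ann. of Math. \textbf{169} (2009).

\bibitem[FWZ26a]{FWZ1} J.~Fu, S.~Wang and Z.~Zheng, \emph{Non-symplectic indices of automorphism groups of smooth cubic fourfolds}, arXiv:2606.11754.

\bibitem[FWZ26b]{FWZ2} J.~Fu, S.~Wang and Z.~Zheng, \emph{Classification of automorphism groups of smooth cubic threefolds and fourfolds}, arXiv:2609.20403.

\bibitem[FZ26]{FZ} J.~Fu and Z.~Zheng, \emph{Automorphism groups of smooth cubic fourfolds through lattice theory}, arXiv:2609.06683.

\bibitem[GL11]{GL} V.~Gonz\'alez-Aguilera and A.~Liendo, \emph{Automorphisms of prime order of smooth cubic $n$-folds}, Arch. Math. \textbf{97} (2011).

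\bibitem[KS99]{KS} N.~M.~Katz and P.~Sarnak, \emph{Random matrices, Frobenius eigenvalues, and monodromy}, Amer. Math. Soc., 1999.

\bibitem[Lan56]{Lang} S.~Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. \textbf{78} (1956).

\bibitem[LZ22]{LZ} R.~Laza and Z.~Zheng, \emph{Automorphisms and periods of cubic fourfolds}, Math. Z. \textbf{300} (2022).

\bibitem[MM64]{MM} H.~Matsumura and P.~Monsky, \emph{On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. \textbf{3} (1964).

\bibitem[Muk88]{Muk} S.~Mukai, \emph{Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. \textbf{94} (1988).

\bibitem[Rev79]{Rev} P.~Revoy, \emph{Trivecteurs de rang $6$}, M\'em. Soc. Math. France \textbf{59} (1979).

\bibitem[YYZ24]{YYZ} S.~Yang, X.~Yu and Z.~Zhu, \emph{Automorphism groups of cubic fivefolds and fourfolds}, J. Lond. Math. Soc. \textbf{110} (2024).

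\bibitem[Zhe22]{Zh} Z.~Zheng, \emph{On abelian automorphism groups of hypersurfaces}, Israel J. Math. \textbf{247} (2022).

\end{thebibliography}

\end{document}
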